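\documentclass[runningheads, envcountsame]{llncs}

\usepackage{amssymb,amsmath}

\begin{document}

\title{The vertex coloring problem in $(P_6,\mbox{bull})$-free graphs
and related classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\titlerunning{Coloring $(P_6,\mbox{bull})$-free graphs}

\institute{}

\maketitle

\begin{abstract}
We show that the chromatic number of a graph with no induced bull and
no induced six-vertex path can be computed in polynomial time.  More
generally, we determine the complexity of coloring
$(F,\mbox{bull})$-free graphs for every connected graph $F$ on at most
six vertices.  We also obtain polynomial-time algorithms for bull-free
graphs that have no odd hole or have bounded stability number.

\medskip

{\it Keywords}: Chromatic number, $P_6$-free, bull-free, polynomial
time, matching
\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph $G$ gives each vertex a color from
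$\{1,\ldots,k\}$ so that adjacent vertices get different colors.  The
{\sc coloring} problem asks, given $G$ and $k$, whether one exists.
In {\sc weighted coloring}, each vertex $v$ has an integer weight
$w(v)\ge 0$ and must receive $w(v)$ colors, and adjacent vertices must
receive disjoint sets.  The least number of colors that suffices is
denoted by $\chi_w(G)$.  Weights are written in unary throughout.

A graph is \emph{$F$-free} if none of its induced subgraphs is
isomorphic to $F$.  Kr\'al' et al.~\cite{KKTW} classified the
complexity of {\sc coloring} in $F$-free graphs for every $F$.  For
two forbidden graphs the classification is far from complete.  We
consider the case where one of them is the \emph{bull}, which consists
of a triangle and two disjoint pendant edges.  The problem is
NP-complete in bull-free graphs, since they include all triangle-free
graphs.

Let $P_n$ be the $n$-vertex path.  The \emph{subdivided claw}
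$S_{i,j,k}$ is the tree made of three paths, of lengths $i,j,k\ge 1$,
with a common end.  {\sc Coloring} is known to be polynomial in
$(F,\mbox{bull})$-free graphs when $F$ is $P_5$ or $S_{1,1,2}$
\cite{Maf,KMP}.  For $F=P_6$, Maffray and Pastor \cite{MP4} gave a
polynomial test for $4$-colorability, which was later made certifying
\cite{JJGH}; if bulls are allowed, $5$-colorability is already
NP-complete \cite{Huang}.  For $F=S_{1,2,2}$, Hodur et al.~\cite{HPPR}
decide $k$-colorability (even with lists) in time $n^{O(k^2\log n)}$.
Our main result lets the number of colors be part of the input, and it
covers all connected graphs $F$ of this size.

\begin{theorem}\label{thm:main}
Let $F$ be a connected graph on at most six vertices.  If $F$ is a
path or a subdivided claw, then {\sc weighted coloring} is solvable in
polynomial time in $(F,\mbox{bull})$-free graphs.  Otherwise {\sc
coloring} is NP-complete in that class.
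\end{theorem}

A \emph{hole} is an induced cycle of length at least four, and an
\emph{antihole} is the complement of a hole.  {\sc Coloring} is
NP-complete in graphs with no odd hole, and in graphs with no stable
set of size four \cite{KKTW}.  Excluding the bull makes both cases
tractable.

\begin{theorem}\label{thm:second}
{\sc Weighted coloring} is solvable in polynomial time in bull-free
graphs with no odd hole and, for each fixed $s$, in bull-free graphs
with no stable set of size $s$.
\end{theorem}

We start from the method by which Maffray and Pastor \cite{MP} solved
the maximum weight stable set problem in $(P_6,\mbox{bull})$-free
graphs.  They pass to a prime graph and sort the vertices by their
neighbors on a $5$-cycle; most patterns force a bull or a homogeneous
set.  In the end, either the graph is nearly triangle-free and
clique-width applies, or the non-neighborhood of each vertex is
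perfect.  The second outcome is of no use for coloring.  We therefore
run their analysis on the graph and its complement together, assuming
only that there is no bull.  This leaves two new situations.  In one
we can shrink the graph by changing some weights, and in the other
coloring turns out to be a matching problem.

\medskip

We now fix our terminology and state the known results that we use.
We often identify a vertex set with the subgraph it induces.  We write
$N(v)$ for the neighborhood of $v$, $N[v]$ for $N(v)\cup\{v\}$, and
$N_X(v)$ for $N(v)\cap X$.  Two disjoint sets are \emph{complete} to
each other if all edges between them are present, and
\emph{anticomplete} if none is.  A vertex outside $X$ is a
\emph{center} of $X$ if it is complete to $X$, an \emph{anticenter} of
$X$ if it is anticomplete to $X$, and \emph{mixed} on $X$ otherwise.
An \emph{anticomponent} is a component of the complement.

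A set is \emph{homogeneous} if no vertex is mixed on it.  A graph $G$
is \emph{prime} if it has no homogeneous set $X$ with
$2\le|X|<|V(G)|$.  A vertex mixed on a connected set is mixed on one
of its edges, and a vertex mixed on an anticomponent is mixed on one
of its non-edges.  The complement $\overline{G}$ of a prime bull-free
graph is prime and bull-free.  We put
$\theta_w(G)=\chi_w(\overline{G})$.  This is the least size of a
\emph{cover} of $G$, that is, a list of cliques in which each vertex
$v$ occurs at least $w(v)$ times.

A graph is \emph{perfect} if in each induced subgraph the chromatic
number equals the clique number.  Equivalently, it has no odd hole and
no odd antihole \cite{CRST}.

\begin{theorem}[\cite{CCLSV,GLS}]\label{thm:perfect}
Perfect graphs can be recognized in polynomial time, and {\sc weighted
coloring} is solvable in polynomial time on them.
\end{theorem}

\begin{theorem}\label{thm:known}
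Let $G$ be a prime bull-free graph.  Then:
\begin{itemize}
\item[(i)]
No hole of length at least $6$ has a center \cite{RS,FMP}.
\item[(ii)]
No odd hole or odd antihole has both a center and an anticenter
\cite{CS}.  Hence every induced subgraph that has both is perfect.
\end{itemize}
\end{theorem}

We do not need the definition of clique-width, only the next two
theorems and two standard facts.  A class keeps bounded clique-width
if we add a bounded number of vertices to each graph, or if we
substitute cliques for vertices.  The second fact gives the weighted
form of Theorem~\ref{thm:cw}.

\begin{theorem}[\cite{KR,OS}]\label{thm:cw}
{\sc Weighted coloring} is solvable in polynomial time in every class
of bounded clique-width.
\end{theorem}

\begin{theorem}[\cite{BKM,DDP,DLRR}]\label{thm:trianglefree}
If $F$ is $P_6$, $S_{1,2,2}$ or $S_{1,1,3}$, then the
$(F,\mbox{triangle})$-free graphs have bounded clique-width.
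\end{theorem}

The \emph{gem} is a $P_4$ together with a center, and the \emph{prism}
is the complement of the $6$-cycle.  An induced $P_4$ is
\emph{flanked} if it has both a center and an anticenter.  A hole is
\emph{clean} if none of its edges lies in a triangle.  A graph is
\emph{thin} if it is prime and (bull, gem, prism)-free, it has an odd
hole, and one of its shortest odd holes is clean.  The next four
theorems are proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:structure}
Let $G$ be a prime bull-free graph with no flanked $P_4$.  Then $G$ is
perfect, or one of $G$ and $\overline{G}$ is thin.
\end{theorem}

\begin{theorem}\label{thm:matching}
If $H$ is a prime (bull, gem, prism)-free graph, then $\theta_w(H)$
can be found in polynomial time by one maximum matching computation.
Moreover, if $H$ has no stable set of size $s$, then it has no clique
of size $2s$.
\end{theorem}

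\begin{theorem}\label{thm:reduce}
Let $G$ be a prime bull-free graph with a flanked $P_4$, and let all
weights be at most $k$.  In polynomial time we can either conclude
that $\chi_w(G)>k$, or find a proper induced subgraph $G'$, weights
$w'\le 2k$ and an integer $k'\le k$ such that $G'$ and $\overline{G'}$
are connected, and $\chi_w(G)\le k$ if and only if
$\chi_{w'}(G')\le k'$.
\end{theorem}

\begin{theorem}\label{thm:thin}
If $F$ is $P_6$, $S_{1,2,2}$ or $S_{1,1,3}$, then every thin $F$-free
graph can be made triangle-free by deleting at most ten vertices.
\end{theorem}

Theorem~\ref{thm:structure} is a coarse relative of Chudnovsky's
structure theorem for bull-free graphs \cite{Ch1,Ch2}, on which our
proof does not depend.  Flanked paths are the subject of \cite{Ch1},
and Lemma~\ref{lem:flanked} below corresponds to the homogeneous pairs
``of type zero'' found there.  The rest of this section derives
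Theorems~\ref{thm:main} and~\ref{thm:second} from the four statements
above.

\begin{theorem}\label{thm:transfer}
Let $\mathcal{G}$ be a class of bull-free graphs that is closed under
taking induced subgraphs.  If {\sc weighted coloring} is solvable in
polynomial time on the thin members of $\mathcal{G}$, then it is
solvable in polynomial time on $\mathcal{G}$.
\end{theorem}
\begin{proof}
Let $X$ be a homogeneous set.  Replacing $X$ by one of its vertices,
with weight $\chi_w(G[X])$, does not change $\chi_w(G)$ and does not
increase the total weight.  Also $\chi_w$ is the maximum over the
components and the sum over the anticomponents.  If $G$ has at least
two vertices and both $G$ and $\overline{G}$ are connected, then the
maximal homogeneous sets other than $V(G)$ partition $V(G)$.  They can
be found in polynomial time, and contracting them gives a prime graph
\cite{Gal,MS}.  So, working upwards in the modular decomposition, it
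is enough to treat prime graphs.  We try every $k$ up to the total
weight, and decide whether $\chi_w(G)\le k$ as follows.

If $k$ is smaller than some weight, we answer no.  Suppose that $G$
has a flanked $P_4$.  We apply Theorem~\ref{thm:reduce}.  Since $G'$
and $\overline{G'}$ are connected, each maximal homogeneous set
$X\neq V(G')$ of $G'$ has a center and an anticenter.  So $G[X]$ is
perfect, by Theorem~\ref{thm:known}~(ii) applied to $G$.  We compute
$\chi_{w'}(G[X])$ for each such $X$ by Theorem~\ref{thm:perfect}, and
contract these sets.  This gives one equivalent instance on a smaller
prime graph in $\mathcal{G}$, and we start again.  There are fewer
than $|V(G)|$ such rounds, and $k$ never increases.

Now suppose that $G$ has no flanked $P_4$.  If $G$ is perfect, we use
Theorem~\ref{thm:perfect}.  If $\overline{G}$ is (gem, prism)-free, we
apply Theorem~\ref{thm:matching} to $\overline{G}$.  Otherwise $G$ is
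thin by Theorem~\ref{thm:structure}, and we use the assumed algorithm.
\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:second}.}
A graph with no odd hole is not thin.  Thin graphs with no stable set
of size $s$ have bounded order, by Theorem~\ref{thm:matching} and
Ramsey's theorem, so Theorem~\ref{thm:cw} applies to them.  In both
cases we conclude by Theorem~\ref{thm:transfer}.  \qed

\medskip

\noindent{\it Proof of Theorem~\ref{thm:main}.}
A path or subdivided claw on at most six vertices is an induced
subgraph of $P_6$, $S_{1,2,2}$ or $S_{1,1,3}$.  For such an $F$, the
thin $F$-free graphs have bounded clique-width by
Theorems~\ref{thm:thin} and~\ref{thm:trianglefree}.  So
Theorems~\ref{thm:cw} and~\ref{thm:transfer} give the algorithm.

If $F$ contains a cycle, then graphs of girth at least seven are
$(F,\mbox{bull})$-free, and $3$-colorability is NP-complete for them
\cite{EHK}.  In the remaining case, $F$ contains $K_{1,4}$ or is the
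tree $D$ with four leaves and two adjacent vertices of degree three.
We reduce from the $3$-colorability of a graph $X$ with no isolated
vertex.  For each vertex $x$ of $X$, take a path that alternates
between \emph{terminals} and \emph{links}, starts and ends with a
terminal, and has one terminal for each edge at $x$.  For each edge of
$X$, join its two terminals $a,b$ by a new path $a$-$u$-$a'$-$b$, in
which $u$ is a link.  The resulting graph $B$ is triangle-free and has
maximum degree at most three, and its vertices of degree three are
pairwise non-adjacent.

Replace each link by two adjacent twins.  In a $3$-coloring, the two
neighbors of a link must now have the same color, so the new graph is
$3$-colorable if and only if $X$ is.  None of the bull, $K_{1,4}$ and
$D$ has adjacent twins.  An induced copy of one of them would
therefore give a copy in $B$, and there is none.  \qed

\section{Proofs}\label{sec:proofs}

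A \emph{pendant} of a triangle at its vertex $v$ is a vertex outside
the triangle whose only neighbor in it is $v$.  In a bull-free graph,
two pendants at different vertices of a triangle are adjacent.

A hole $C$ is written $c_1$-$\cdots$-$c_\ell$, with indices modulo
$\ell$.  As in \cite{MP}, a \emph{$j$-neighbor} of $C$ is a vertex
outside $C$ with $j$ neighbors in $C$.  Let $X_i$ be the set of
vertices outside $C\setminus c_i$ whose neighbors in $C\setminus c_i$
are exactly $c_{i-1}$ and $c_{i+1}$.  Thus $c_i\in X_i$.  For
$y\in X_i$, let $C_y$ be the hole obtained from $C$ by putting $y$ in
the place of $c_i$.

\begin{lemma}[\cite{MP}]\label{lem:c5}
Let $C$ be a hole of length $5$ in a bull-free graph.
\begin{itemize}
\item[(i)]
The neighbors in $C$ of a vertex outside $C$ form a stable set, or
consist of at least three consecutive vertices.
\item[(ii)]
If some $4$-neighbor of $C$ misses $c_i$, then $c_i$ is the neighbor
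in $C$ of every $1$-neighbor.
\end{itemize}
\end{lemma}

The first paragraph of the next proof is an argument from \cite{MP}.

\begin{lemma}\label{lem:twins}
Let $C$ be a hole of length $5$ in a prime bull-free graph, and
suppose that $X_i$ contains a $3$-neighbor of $C$.  Then $X_i$ is a
clique.  Moreover, every vertex mixed on $X_i$ is adjacent to
$c_{i-2}$, to $c_{i+2}$, and to at least one of $c_{i-1},c_{i+1}$.
\end{lemma}
\begin{proof}
Let $y,z\in X_i$ be adjacent, and let $t\notin X_i$ be adjacent to $y$
but not to $z$.  If $t$ misses both $c_{i-1}$ and $c_{i+1}$, then it
is a pendant of the triangles $yzc_{i-1}$ and $yzc_{i+1}$.  Its
neighbors in $C_z$ are then exactly $c_{i-2}$ and $c_{i+2}$, contrary
to Lemma~\ref{lem:c5}~(i).  So we may assume that $t$ is adjacent to
$c_{i+1}$.  If $t$ is also adjacent to $c_{i-1}$, then it has a
neighbor in $\{c_{i-2},c_{i+2}\}$ because $t\notin X_i$.  If not, then
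it is adjacent to $c_{i+2}$, by Lemma~\ref{lem:c5}~(i) applied to
$C_y$.  Either way, Lemma~\ref{lem:c5}~(i) applied to $C_z$ shows that
$t$ is adjacent to both $c_{i-2}$ and $c_{i+2}$.

The same argument in the complement shows that a vertex outside $X_i$
that is mixed on a non-edge of $X_i$ misses $c_{i-1}$ and $c_{i+1}$.
So no vertex outside $X_i$ is mixed on both an edge and a non-edge of
$X_i$.

Let $Y$ be a component of $X_i$ with at least two vertices.  Some
vertex $t\notin X_i$ is mixed on an edge of $Y$.  If there were a
vertex in $X_i\setminus Y$, then $t$ would also be mixed on a
non-edge.  So $X_i$ is connected, and every vertex mixed on $X_i$ is
mixed on an edge and on no non-edge.  It follows that each
anticomponent of $X_i$ is homogeneous, and so is a single vertex.
\qed
\end{proof}

\begin{lemma}\label{lem:gem}
In a bull-free graph, let $f$ be a center of an induced path
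$P=p_1$-$p_2$-$p_3$-$p_4$, and let $y\notin N[f]$.  Then $N_P(y)$ is
empty, or equals $\{p_1,p_4\}$, or contains $\{p_1,p_2\}$ or
$\{p_3,p_4\}$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $y$ has exactly one neighbor in
$\{p_1,p_2\}$ and at most one in $\{p_3,p_4\}$.  Then $y$ and $p_4$
are pendants at different vertices of $fp_1p_2$, so they are adjacent.
By symmetry $y$ is adjacent to $p_1$.  So $N_P(y)=\{p_1,p_4\}$.  \qed
\end{proof}

\begin{lemma}\label{lem:flanked}
Let $P=p_1$-$p_2$-$p_3$-$p_4$ be a flanked path in a prime bull-free
graph $G$.  Let $A$ be the set of its centers, $Z$ the set of its
anticenters, and $S$ the set of vertices $s\notin P$ with
$N_P(s)=\{p_1,p_4\}$.  Then:
\begin{itemize}
\item[(i)]
$S\neq\emptyset$ and $V(G)=P\cup A\cup S\cup Z$.
\item[(ii)]
$S$ is anticomplete to $A$ or complete to $Z$.
\item[(iii)]
If $S$ is anticomplete to $A$, then every vertex of $Z$ with a
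neighbor in $A$ is complete to $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M=V(G)\setminus(P\cup A\cup S\cup Z)$.  In $\overline{G}$ the set
$P$ induces the path $p_2$-$p_4$-$p_1$-$p_3$, the sets $S$ and $M$
keep their roles, and $A$ and $Z$ are exchanged.  First we show:
\begin{equation}\label{eq:MZ}
\parbox{0.86\textwidth}{If $u\in M$ has a neighbor in $Z$, then $u$ is
complete to $A$, and there are distinct non-adjacent $u_0,p\in P$ such
that $u$ is adjacent to $u_0$ and not to $p$.}
\end{equation}
Proof: By Lemma~\ref{lem:gem} in $\overline{G}$, we may assume that
$N_P(u)\subseteq\{p_1,p_3\}$.  Then $u$ is complete to $A$ by
Lemma~\ref{lem:gem} in $G$.  Take $(u_0,p)=(p_1,p_4)$ if $u$ is
adjacent to $p_1$, and $(u_0,p)=(p_3,p_1)$ otherwise.  This
proves~(\ref{eq:MZ}).

\medskip

The proof of the next claim adapts the umbrella lemma of \cite{MP};
compare also the split sets of \cite{CS}.
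\begin{equation}\label{eq:S}
S\neq\emptyset.
\end{equation}
Proof: Suppose that $S=\emptyset$.  Passing to the complement if
necessary, we may assume that there is an edge between $A$ and $Z$.
Let $A'$ consist of the vertices of $A$ with a neighbor in $Z$, and
$A''$ of the vertices of $A\setminus A'$ with a non-neighbor in $A'$.
Let $Q$ be the component of $G\setminus(A'\cup A'')$ that contains
$P$.  We show that each $f\in A'\cup A''$ is adjacent to each
$u\in Q\setminus P$.  Then $Q$ is homogeneous, which is impossible
since $A'\neq\emptyset$.

Suppose first that $u\in M\cup A$ and that $u$ is not adjacent to $f$.
Then $u$ has no neighbor in $Z$, by~(\ref{eq:MZ}) or because
$u\notin A'$.  Let $f\in A'$, with a neighbor $z\in Z$.  Then $u\in M$
because $u\notin A''$.  So $u$ is mixed on an edge $pp'$ of $P$, and
$\{z,f,p,p',u\}$ induces a bull.  Hence $A'$ is complete to $u$, and
$f\in A''$.  Take a non-neighbor $f'\in A'$ of $f$, a neighbor
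$z\in Z$ of $f'$, and a neighbor $p\in P$ of $u$.  Then
$\{z,f',u,p,f\}$ induces a bull.

Now let $u\in Z$, and let $u_0$-$u_1$-$\cdots$-$u_r$ be a shortest
path in $Q$ from $P$ to $u$.  Then $u_1\in M$ and
$u_2,\ldots,u_r\in Z$.  We may choose $u_0$, together with a vertex
$p$, as in~(\ref{eq:MZ}) for $u_1$.  We know that $f$ is adjacent to
$u_0$ and $u_1$.  If $u_j$ were the first non-neighbor of $f$ on the
path, then $\{p,f,u_{j-2},u_{j-1},u_j\}$ would induce a bull.  This
proves~(\ref{eq:S}).

\medskip

For (ii), suppose that $s\in S$ has a neighbor $f\in A$ and that
$s'\in S$ has a non-neighbor $z\in Z$.  Apply
Theorem~\ref{thm:known}~(ii) to the holes $P\cup\{s\}$ and
$P\cup\{s'\}$.  It shows that $s$ is adjacent to $z$ and that $s'$ is
not adjacent to $f$; in particular $s\neq s'$.  If $s$ and $s'$ are
adjacent, then $\{z,s,s',p_1,p_2\}$ induces a bull.  Otherwise
$\{s',p_1,s,f,p_3\}$ does.  This proves (ii).

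For (iii), let $z\in Z$ be adjacent to $f\in A$, and let $s\in S$.
Then $z$ and $s$ are pendants at different vertices of $fp_1p_2$, so
they are adjacent.

\medskip

It remains to show that $M=\emptyset$.  By (ii) and complementation we
may assume that $S$ is anticomplete to $A$.  Fix $f\in A$.  As $G$ is
connected, some $x\in Z$ has a neighbor $u\notin Z$.  If $u\in M$,
then $x$ is adjacent to $f$, since otherwise $\{x,u,u_0,f,p\}$ induces
a bull, with $u_0,p$ as in~(\ref{eq:MZ}).  So $x$ has a neighbor in
$A\cup S$, and by (iii) it has a neighbor $c_5\in S$.  Put $c_i=p_i$
for $i\le 4$.  We obtain a hole $C$ with a $4$-neighbor $f$ that
misses $c_5$ and a $1$-neighbor $x$ adjacent to $c_5$.  We will use
nothing else, and this situation is self-complementary.

Let $u\in M$.  By Lemma~\ref{lem:c5}, $u$ is a $2$-neighbor or a
$3$-neighbor of $C$ and lies in $X_j$ for some $j\neq 5$.  Up to
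complementation it is a $3$-neighbor.  By Lemma~\ref{lem:twins}, $X_j$
is a clique, and $x$ is anticomplete to it.  Some vertex
$t\notin X_j$ has a neighbor $y$ and a non-neighbor $z$ in $X_j$.  The
vertex $x$ is a $1$-neighbor of $C_y$ and of $C_z$, so every
$4$-neighbor of these holes misses $c_5$.  In particular $t$ is not a
$4$-neighbor of $C_z$.  By Lemma~\ref{lem:twins} it is then a
$4$-neighbor of $C_y$, and $c_5$ is one of $c_{j-1},c_{j+1}$.  By
symmetry let $j=1$.  If $t$ is adjacent to $x$, then
$\{x,t,c_3,c_2,z\}$ induces a bull.  Otherwise $\{x,c_5,z,y,t\}$ does.
\qed
\end{proof}

\begin{lemma}\label{lem:clean}
Let $G$ be a prime bull-free graph.
\begin{itemize}
\item[(i)]
If $G$ has no flanked $P_4$, then every hole of length $5$ is clean in
$G$ or in $\overline{G}$.
\item[(ii)]
If the shortest odd holes of $G$ have length $\ell\ge 7$, then they
are all clean.
\end{itemize}
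\end{lemma}
\begin{proof}
(i) Let $C$ be a counterexample.  By Lemma~\ref{lem:c5}~(i), there are
vertices $h$ and $l$ outside $C$ such that $h$ has at least three
neighbors in $C$ and $l$ has at most two.  Suppose that $h$ is a
$3$-neighbor, say $h\in X_i$.  By Lemma~\ref{lem:twins}, $l$ is
neither in $X_i$ nor mixed on it.  Take a vertex $t$ mixed on $X_i$
and a neighbor $y\in X_i$ of $t$.  Then $t$ has at least four
neighbors in $C_y$, and $l$ has as many neighbors in $C_y$ as in $C$.
So we may assume that $h$ has at least four neighbors in $C$.  By the
same step in $\overline{G}$, we may also assume that $l$ has at most
one.  Lemma~\ref{lem:c5}~(ii) now gives a vertex $c\in C$ such that
$h$ is a center and $l$ is an anticenter of $C\setminus c$, a
contradiction.

\medskip

(ii) We claim that:
\begin{equation}\label{eq:three}
\parbox{0.86\textwidth}{If a vertex $v$ outside a hole of length
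$\ell$ has two consecutive neighbors on it, then it has exactly three
neighbors on it, and they are consecutive.}
\end{equation}
Proof: By Theorem~\ref{thm:known}~(i), $v$ is not a center.  Let
$c_1,\ldots,c_r$ be a maximal run of neighbors of $v$, with $r\ge 2$.
If $r=2$, then $\{c_0,c_1,v,c_2,c_3\}$ induces a bull.  If $r\ge 4$,
then $\{c_0,c_1,c_2,v,c_4\}$ does.  So $r=3$.  A further neighbor of
$v$ on the hole would be a pendant of $vc_1c_2$ and of $vc_2c_3$.  It
would be adjacent to both $c_0$ and $c_4$, which is impossible for
$\ell\ge 7$.  This proves~(\ref{eq:three}).

\medskip

Suppose that a hole $C$ of length $\ell$ is not clean.
By~(\ref{eq:three}), some $X_i$ has a component $Y$ with $|Y|\ge 2$.
Take adjacent $y,z\in Y$ and a vertex $t\notin Y$ that is adjacent to
$y$ and not to $z$.  Note that $t\notin X_i$.  If $t$ is adjacent to
$c_{i+1}$, then by~(\ref{eq:three}) its neighbors in $C_y$ are
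$y,c_{i+1},c_{i+2}$, and this contradicts~(\ref{eq:three}) for $C_z$.
So $t$ misses $c_{i+1}$, and likewise $c_{i-1}$.  It is then a pendant
of $yzc_{i+1}$ and of $yzc_{i-1}$, so it is adjacent to $c_{i+2}$ and
$c_{i-2}$.  By~(\ref{eq:three}) its neighbors in $C_z$ form a stable
set.  They cut the path $c_{i+2}$-$c_{i+3}$-$\cdots$-$c_{i-2}$, whose
length $\ell-4$ is odd, into subpaths of length at least two.  One of
these is odd, and it forms with $t$ an odd hole shorter than $C$, a
contradiction.  \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:structure}.}
Suppose that $G$ is not perfect.  The hypotheses are
self-complementary, so by Lemma~\ref{lem:clean} we may assume that $G$
has a clean shortest odd hole $C$.  We show that $G$ contains no prism
and no gem.

Suppose that $G$ contains a prism, with triangles $T_1$ and $T_2$.  By
Theorem~\ref{thm:known}~(i) in $\overline{G}$, the prism has no
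anticenter.  A pendant of one of the two triangles that lies outside
the prism is adjacent to two vertices of the other.  So every vertex
of $G$ has two neighbors in $T_1$ or two neighbors in $T_2$.  Since
$C$ is odd, two consecutive vertices of $C$ do so for the same
triangle.  They have a common neighbor, although $C$ is clean.

Suppose that $f$ is a center of an induced path
$P=p_1$-$p_2$-$p_3$-$p_4$.  Then $P$ has no anticenter.  As $C$ is odd
and clean, some edge $yy'$ of $C$ has both ends outside $N[f]$.  For
any such edge, $N_P(y)$ and $N_P(y')$ are disjoint.  By
Lemma~\ref{lem:gem} they are $\{p_1,p_2\}$ and $\{p_3,p_4\}$, say in
this order.

Let $y''$ be the other neighbor of $y$ on $C$.  Since $C$ is clean,
$y''$ is a pendant of $yp_1p_2$ at $y$.  As $p_3$ is a pendant at
$p_2$, the vertices $y''$ and $p_3$ are adjacent.  Then $y''$ is not
adjacent to $f$, or else $\{p_1,f,y'',p_3,y'\}$ would induce a bull.
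So the edge $y''y$ also has both ends outside $N[f]$.  Continuing
around $C$, we see that its vertices have the neighborhoods
$\{p_1,p_2\}$ and $\{p_3,p_4\}$ in $P$ alternately.  This is
impossible since $C$ is odd.  \qed

\medskip

We turn to Theorem~\ref{thm:matching}.  Transitive orientations are a
known tool for bull-free perfect graphs \cite{FMP}.  Our graphs may
have odd holes, so we orient the two ends of an edge independently,
much as in signed posets \cite{Rei}.  The last step follows
Fulkerson's proof of Dilworth's theorem \cite{Ful}.

Say that $x$ is a \emph{middle} of a triangle $xyz$ if the triangle
has no pendant at $x$, and $x$ is adjacent to all other common
neighbors of $y$ and $z$.

\begin{lemma}\label{lem:middle}
In a prime (bull, gem, prism)-free graph, every triangle has exactly
one middle.
\end{lemma}
\begin{proof}
Suppose that $x$ and $y$ are both middles of $xyz$.  A vertex of
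$N(x)\setminus N[y]$ is not a pendant, so it is adjacent to $z$.  But
then it is adjacent to $y$, because $y$ is a middle.  Hence
$N[x]\subseteq N[y]$.  By symmetry equality holds, and $\{x,y\}$ is
homogeneous, a contradiction.

Now suppose that $xyz$ has no middle.  Let $X$ be the anticomponent of
$N(y)\cap N(z)$ that contains $x$, and define $Y\ni y$ and $Z\ni z$ in
the same way.  Let $v$ be mixed on $X$.  Choose non-adjacent
$x_1,x_2\in X$ such that $v$ is adjacent to $x_1$ and not to $x_2$.
Since $v\notin X$, it is not complete to $\{y,z\}$.  If it were
adjacent to $y$, then $y$ would be a center of the induced path
$v$-$x_1$-$z$-$x_2$.  So $v$ misses $y$, and likewise $z$.

Every vertex of $Y\setminus X$ is adjacent to $x$ and $z$, so it is
complete to $X$.  In particular $Y\setminus X$, which contains $y$, is
complete to $Y\cap X$.  As $Y$ is an anticomponent, $Y\cap X$ is
empty.  Thus $X,Y,Z$ are disjoint and pairwise complete.  The gem
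above, with any vertex of $Y$ as its center, now shows that $v$ is
anticomplete to $Y$.  By symmetry, a vertex mixed on one of $X,Y,Z$ is
anticomplete to the other two.

We claim that some vertex has a neighbor $x'\in X$ and is anticomplete
to $Y\cup Z$.  If $|X|\ge 2$, take any vertex mixed on $X$.  If
$X=\{x\}$, then $xyz$ has a pendant at $x$, because $x$ is not a
middle.  This pendant is not mixed on $Y$ or $Z$, so it is
anticomplete to both.  Choose $y'\in Y$ and $z'\in Z$ similarly.  The
triangle $x'y'z'$ has a pendant at each of its vertices.  These three
pendants are pairwise adjacent, and we obtain a prism.  \qed
\end{proof}

\begin{lemma}\label{lem:signs}
Let $m$ be a vertex of a prime (bull, gem, prism)-free graph.  There
is a map $\sigma_m:N(m)\to\{0,1\}$ such that
$\sigma_m(y)\neq\sigma_m(z)$ if and only if $myz$ is a triangle with
middle $m$.
\end{lemma}
\begin{proof}
Call $y,z\in N(m)$ \emph{opposite} if $myz$ is a triangle with middle
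$m$.  It suffices to show that any three vertices of $N(m)$ include
zero or two opposite pairs.  So let $y,z$ be opposite, and let $t$ be
a third neighbor of $m$.  It is adjacent to $y$ or $z$.  We claim
that:
\begin{equation}\label{eq:opp}
\mbox{If $t$ is adjacent to $z$ and not to $y$, then $t$ and $z$ are
opposite.}
\end{equation}
Proof: A pendant $v$ of $mtz$ at $m$ would be adjacent to $y$, and $m$
would be a center of the induced path $v$-$y$-$z$-$t$.  A common
neighbor $v\notin N[m]$ of $t$ and $z$ would miss $y$, and $z$ would
be a center of the induced path $v$-$t$-$m$-$y$.  This
proves~(\ref{eq:opp}).

\medskip

So we may assume that $t$ is adjacent to both $y$ and $z$.  Suppose
that $t$ is opposite to neither.  If $mty$ has a pendant $v$ at $m$,
then $v$ is adjacent to $z$.  Two uses of~(\ref{eq:opp}) show that
$v$, and then $t$, is opposite to $z$, a contradiction.  Hence $t$ and
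$y$ have a common neighbor $v_1\notin N[m]$, and $v_1$ misses $z$.  In
the same way $t$ and $z$ have a common neighbor $v_2\notin N[m]$ that
misses $y$.  One of $v_1$-$y$-$z$-$v_2$ and $m$-$y$-$v_1$-$v_2$ is an
induced path, and $t$ is a center of it, a contradiction.

Finally suppose that all three pairs are opposite.  By
Lemma~\ref{lem:middle} and symmetry, we may assume that $t$ is the
middle of $tyz$.  A neighbor of $t$ is adjacent to $y$ or $z$, so it
lies in $N[m]$.  A vertex of $N(m)\setminus N[t]$ is not a pendant of
$mty$ or of $mtz$, so it is adjacent to both $y$ and $z$.  But then it
is adjacent to $t$.  Hence $N[t]=N[m]$, and $\{t,m\}$ is homogeneous,
a contradiction.  \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:matching}.}
Compute the maps $\sigma_m$ of Lemma~\ref{lem:signs}.  Call a walk
$v_1,\ldots,v_r$ \emph{straight} if
$\sigma_{v_i}(v_{i-1})\neq\sigma_{v_i}(v_{i+1})$ whenever $1<i<r$.  We
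claim that:
\begin{equation}\label{eq:straight}
\parbox{0.86\textwidth}{The vertices of a straight walk are distinct
and form a clique.  Conversely, every clique can be ordered as a
straight walk.}
\end{equation}
Proof: In a straight walk, $v_{i-1}v_iv_{i+1}$ is a triangle with
middle $v_i$.  Its other two vertices are not middles, so
$\sigma_{v_{i-1}}(v_{i+1})=\sigma_{v_{i-1}}(v_i)$ and
$\sigma_{v_{i+1}}(v_{i-1})=\sigma_{v_{i+1}}(v_i)$.  Thus deleting
$v_i$ leaves a straight walk.  So every subsequence of a straight walk
is a straight walk, which gives the first statement.

For the second, let $u$ be a center of a straight walk with $r\ge 2$.
We insert $u$ into the walk.  Call $v_i$ \emph{early} if $i<r$ and
$\sigma_{v_i}(u)=\sigma_{v_i}(v_{i+1})$, and \emph{late} if $i>1$ and
$\sigma_{v_i}(u)=\sigma_{v_i}(v_{i-1})$.  Each inner vertex is one or
the other.  If $v_1$ is not early, put $u$ first.  If $v_r$ is not
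late, put $u$ last.  Otherwise there is an $i$ such that $v_i$ is
early and $v_{i+1}$ is late.  Neither is the middle of $v_iuv_{i+1}$,
so $u$ is, and we put $u$ between them.  This
proves~(\ref{eq:straight}).

\medskip

Let $W$ be the total weight.  Make $w(v)$ copies of each vertex $v$,
and give each copy two \emph{ports}, numbered $0$ and $1$.  Define a
graph $B$ on the ports: for each edge $xy$ of $H$, join port
$\sigma_x(y)$ of every copy of $x$ to port $\sigma_y(x)$ of every copy
of $y$.

A matching of size $\nu$ in $B$ links the copies into paths and
cycles, and these project to straight walks in $H$.
By~(\ref{eq:straight}) there is no cycle, so we obtain a cover by
$W-\nu$ cliques.  Conversely, take a cover by $q$ non-empty cliques in
which each $v$ occurs exactly $w(v)$ times.  Ordering each clique as a
straight walk gives a matching of size $W-q$ in $B$.  Hence
$\theta_w(H)$ is $W$ minus the size of a maximum matching of $B$.

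For the last statement, order a clique $K$ as a straight walk
$v_1,\ldots,v_r$.  If $i<j<l$, then $v_j$ is the middle of
$v_iv_jv_l$.  So the neighbors in $K$ of any vertex outside $K$ form
an initial or a final segment.  For each $i<r$ some vertex $u_i$ is
mixed on $\{v_i,v_{i+1}\}$, and $N_K(u_i)$ is $\{v_1,\ldots,v_i\}$ or
$\{v_{i+1},\ldots,v_r\}$.  Two vertices $u_i,u_j$ of the first kind,
with $i<j$, are non-adjacent, since otherwise $v_1$ is a center of the
induced path $u_i$-$u_j$-$v_j$-$v_r$.  The same holds for the second
kind.  So $r-1\le 2(s-1)$.  \qed

\medskip

\noindent{\it Proof of Theorem~\ref{thm:reduce}.}
We use the notation of Lemma~\ref{lem:flanked}.  In one of $G$ and
$\overline{G}$, the set $S$ is anticomplete to the set of centers of
$P$.  Call this graph $H$, and define $p_1,\ldots,p_4$, $A$ and $Z$
with respect to $H$.  Put $w_i=w(p_i)$ and $W=w_1+w_2+w_3+w_4$.  The
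set $A$ has a center $p_1$ and an anticenter in $S$.  So it is perfect
by Theorem~\ref{thm:known}~(ii), and we can compute $t=\chi_w(G[A])$.

We will obtain $G'$ by deleting $\{p_3,p_4\}$, $\{p_2,p_4\}$ or $A$.
By Lemma~\ref{lem:flanked}~(iii), every component of $H[Z]$ has a
neighbor in $S$, so what remains of $H$ is connected in each case.  So
is its complement: $Z$ is anticomplete to $P$, while $S$ is
anticomplete to $A\cup\{p_2,p_3\}$.

\medskip

Suppose first that $H=G$.  We need the following well-known fact.
\begin{equation}\label{eq:c5w}
\parbox{0.86\textwidth}{A weighted $5$-cycle can be colored with $q$
colors if and only if each edge has weight at most $q$ and the total
weight is at most $2q$.}
\end{equation}
Proof: The conditions are clearly necessary.  Conversely, raise the
weights one unit at a time, keeping each edge at weight at most $q$,
until the total is $2q$.  This is possible: if no weight can be
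raised, then the edges of weight $q$ cover the cycle, and two of them
are disjoint.  Now give the five vertices consecutive intervals of
integers modulo $q$.  This proves~(\ref{eq:c5w}).

\medskip

Put $\mu=\max(w_1,w_4)$ and $\omega=\max(w_1+w_2,w_2+w_3,w_3+w_4)$.
Consider a weighted $k$-coloring of $G\setminus P$ that uses $a$
colors on $A$ and $b$ colors on $A\cup S$.  There are $k-a$ colors
left for $P$, and $b-a$ of them are forbidden on $p_1$ and $p_4$.  We
regard these as a fifth vertex of weight $b-a$.  By~(\ref{eq:c5w}),
the coloring extends to $P$ if and only if
\begin{equation}\label{eq:ext}
a\le k-\omega,\qquad b\le k-\mu,\qquad a+b\le 2k-W.
\end{equation}
Let $a_0=\min(k-\omega,\lfloor k-W/2\rfloor)$ and
$b_0=\min(k-\mu,2k-W-t)$.  Since $t\le a\le b$, the
conditions~(\ref{eq:ext}) imply $a\le a_0$ and $b\le b_0$.  So if
$t>a_0$, then $\chi_w(G)>k$.  Assume that $t\le a_0$; then
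$a_0\le b_0\le k$.

Conversely, take a coloring of $G\setminus P$ with $a\le a_0$ and
$b\le b_0$.  By Lemma~\ref{lem:flanked}~(iii), a color used on $S$ is
absent from the neighbors of $A$ in $Z$.  If $S$ uses at least $t$
colors, we recolor $A$ with $t$ of them.  Then $a=t$ and $b\le b_0$,
so (\ref{eq:ext}) holds.  Otherwise $S$ uses fewer than $a$ colors.
While some color of $S$ is missing on $A$, we use it on $A$ in place
of a color that is missing on $S$.  At the end $b=a\le a_0$, and again
(\ref{eq:ext}) holds.

Thus $\chi_w(G)\le k$ if and only if $G\setminus P$ has a weighted
$k$-coloring with $a\le a_0$ and $b\le b_0$.  Let
$G'=G\setminus\{p_3,p_4\}$ and $k'=k$.  Set $w'(p_1)=k-b_0$ and
$w'(p_2)=b_0-a_0$, and keep the other weights.  A coloring of
$G\setminus P$ extends to $G'$ exactly when $a\le a_0$ and $b\le b_0$,
as required.

\medskip

Now suppose that $H=\overline{G}$.  Then $\chi_w(G)=\theta_w(H)$ and
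$t=\theta_w(H[A])$.  Put
\[
m=\max(w_2,w_3),\qquad \alpha=\max(w_1+w_3,w_2+w_4,w_1+w_4),\qquad
\beta=W-\alpha.
\]
Note that $m\le\alpha$, $\beta\le\alpha$ and $\beta\le w_2+w_3\le 2m$.

A clique of $H$ that meets $P$ either lies in $P\cup A$, or consists
of $p_1$ or $p_4$ and a clique of $S$.  So the covers of $H$ arise as
follows.  Take a cover of $H\setminus P$, with empty cliques allowed.
Mark $g$ of its cliques that lie in $A$ and $h$ others that lie in
$S$, and add vertices of $P$ to the marked cliques.  The path $P$ is
perfect.  Hence the first $g$ cliques can cover it with weights
$(x_1,w_2,w_3,x_4)$ if and only if
$\max(x_1+w_3,w_2+x_4,x_1+x_4)\le g$.  The other $h$ cliques must take
the remaining weight $(w_1-x_1)+(w_4-x_4)$.  Maximizing $x_1+x_4$
subject to $0\le x_1\le w_1$ and $0\le x_4\le w_4$, we find that $P$
can be covered if and only if
\begin{equation}\label{eq:cov}
g\ge m,\qquad g+h\ge\alpha,\qquad 2g+h\ge W.
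\end{equation}
Put $g_0=\max(m,\min(t,\beta))$.  We claim that:
\begin{equation}\label{eq:g0}
\mbox{Some smallest marked cover satisfying (\ref{eq:cov}) has
$g\ge g_0$.}
\end{equation}
Proof: Choose one with $g$ maximum, and suppose that $g<t$ and
$g<\beta$.  Then $h\ge W-2g=(\alpha-g)+(\beta-g)$, so $h\ge 2$ and
$g+h\ge\alpha+1$.  Since $g<t$, some unmarked clique $Q$ meets $A$,
and $Q\subseteq A\cup Z$.  Let $S_1,S_2$ be two of the $h$ marked
cliques.  Replace $Q,S_1,S_2$ by $Q\cap A$, $(Q\cap Z)\cup S_1$ and
$S_2$, and mark only the first of these.  The second is a clique by
Lemma~\ref{lem:flanked}~(iii).  Now $g$ has grown by one and $h$ has
dropped by two, and (\ref{eq:cov}) still holds, a contradiction.  This
proves~(\ref{eq:g0}).

\medskip

Suppose that $g_0\ge\beta$.  By~(\ref{eq:g0}) we may
replace~(\ref{eq:cov}) by the two conditions $g\ge g_0$ and
$g+h\ge\alpha$, which imply it.  Let $H'=H\setminus\{p_2,p_4\}$.  Set
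$w'(p_3)=g_0$ and $w'(p_1)=\alpha-g_0$, and keep the other weights.
In $H'$ we have $N(p_3)=A$ and $N(p_1)=A\cup S$, so the covers of $H'$
correspond to the marked covers that satisfy these two conditions.
Hence $\theta_{w'}(H')=\theta_w(H)$, and we take $G'=\overline{H'}$
and $k'=k$.

Finally suppose that $g_0<\beta$.  Then $t\le g_0$, so when $g\ge g_0$
the $g$ marked cliques can cover $A$ by themselves.  Let $\varphi(h)$
be the least size of a cover of $H[S\cup Z]$ with $h$ marked cliques
in $S$.  By~(\ref{eq:g0}), $\theta_w(H)$ is the minimum of
$g+\varphi(h)$ subject to $g\ge g_0$, $g+h\ge\alpha$ and $2g+h\ge W$.

Put $d=\beta-g_0$ and $c=g_0-d$; note that $c\ge 0$.  Let
$H'=H\setminus A$.  Give $p_1,p_2,p_3,p_4$ the weights
$\alpha-g_0,d,d,d$, and keep the other weights.  For these weights,
the values of $m$, $\alpha$ and $W$ are $g_0-c$, $\alpha-c$ and
$W-2c$.  So (\ref{eq:cov}) for $H'$ is the above system with $g$
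shifted by $c$, and $\theta_{w'}(H')=\theta_w(H)-c$.  We take
$G'=\overline{H'}$ and $k'=k-c$.  In both cases the new weights are at
most $\alpha\le 2k$.  \qed

\medskip

\noindent{\it Proof of Theorem~\ref{thm:thin}.}
Let $G$ be thin and $F$-free, and let $C$ be a clean shortest odd
hole, of length $\ell$.

Suppose that $\ell\ge 7$.  Then $F\neq P_6$, and all holes of length
$\ell$ are clean by Lemma~\ref{lem:clean}~(ii).  Such a hole has no
$1$-neighbor, since this would give both an $S_{1,2,2}$ and an
$S_{1,1,3}$.  A vertex with several neighbors on such a hole cuts it
into paths of length at least two.  One of these paths is odd, and by
the choice of $\ell$ its length is $\ell-2$.  So the vertex is a
$2$-neighbor and lies in some $X_i$.  If $|X_i|\ge 2$, then some
$t\notin X_i$ has a neighbor $y$ and a non-neighbor $z$ in $X_i$.  It
has exactly two neighbors in $C_y$, so it is a $1$-neighbor of $C_z$,
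a contradiction.  Hence no vertex outside $C$ has a neighbor in $C$,
and $G=C$.

\medskip

Now let $\ell=5$.  Let $R_i$ be the set of $1$-neighbors adjacent to
$c_i$, and let $Z$ be the set of anticenters of $C$.  As $C$ is clean,
every vertex lies in $Z$ or in some $R_i$ or $X_i$.  Our first claim
refines a step of \cite{MP}.
\begin{equation}\label{eq:D}
\parbox{0.86\textwidth}{Let $D$ be a component of $N(c_i)$ with
$|D|\ge 2$.  Then $D\subseteq R_i$, every vertex mixed on $D$ lies in
$X_i$, and $F=S_{1,1,3}$.}
\end{equation}
Proof: The set $D$ is disjoint from $C$ and anticomplete to
$\{c_{i-1},c_{i+1}\}$.  If $c_{i+2}$ were mixed on an edge of $D$,
this edge would form a bull with $c_{i+2}$, $c_i$ and $c_{i-1}$.  So
$c_{i+2}$ is not mixed on $D$, and neither is $c_{i-2}$.  Let $u$ be
mixed on $D$; such a vertex exists since $G$ is prime.  Choose
adjacent $y,z\in D$ such that $u$ is adjacent to $y$ and not to $z$.
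Then $u$ is a pendant of $yzc_i$.  So it is adjacent to $c_{i-1}$ and
$c_{i+1}$, and $u\in X_i$.  If $c_{i+2}$ were complete to $D$, then
$\{u,y,z,c_{i+2},c_{i+3}\}$ would induce a bull.  The same goes for
$c_{i-2}$, so $D\subseteq R_i$.  Now
$z$-$y$-$u$-$c_{i+1}$-$c_{i+2}$-$c_{i+3}$ is an induced $P_6$, and
$\{c_{i+1},u,c_i,z,c_{i+2},c_{i+3}\}$ induces an $S_{1,2,2}$.  This
proves~(\ref{eq:D}).
\begin{equation}\label{eq:R}
\mbox{If $F=S_{1,1,3}$, then $|R_i|\le 2$ for each $i$.}
\end{equation}
Proof: Two non-adjacent vertices of $R_i$ would form an $S_{1,1,3}$
with $c_i$, $c_{i+1}$, $c_{i+2}$ and $c_{i+3}$.  So $R_i$ is a clique,
and we may assume that it is a component $D$ as in~(\ref{eq:D}).
Suppose that $u$ and $u'$ are mixed on $R_i$, and that some $y\in R_i$
is adjacent to $u$ and not to $u'$.  Let $z\in R_i$ be a non-neighbor
of $u$.  The vertices $u,u'$ lie in $X_i\subseteq N(c_{i+1})$, so they
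are non-adjacent by~(\ref{eq:D}).  If $u'$ is adjacent to $z$, then
$\{u,y,c_i,z,u'\}$ induces a bull.  Otherwise
$\{c_{i+1},c_{i+2},u',u,y,z\}$ induces an $S_{1,1,3}$.  So all
vertices mixed on $R_i$ have the same neighbors in it.  Therefore
$R_i$ is the union of two homogeneous sets.  This proves~(\ref{eq:R}).
\begin{equation}\label{eq:Z}
\parbox{0.86\textwidth}{$Z$ is a stable set.  If $F\neq S_{1,1,3}$,
then $Z$ is anticomplete to every $R_i$.}
\end{equation}
Proof: If $x\in Z$ has a neighbor $u\in R_i$, then
$x$-$u$-$c_i$-$c_{i+1}$-$c_{i+2}$-$c_{i+3}$ is an induced $P_6$, and
$\{c_i,c_{i-1},u,x,c_{i+1},c_{i+2}\}$ induces an $S_{1,2,2}$.  This
gives the second statement.

Suppose that $Z$ is not stable.  Since $G$ is prime, there are
adjacent $x,x'\in Z$ and a vertex $u\notin Z$ that is adjacent to $x$
and not to $x'$.  If $u\in R_i$, then
$\{c_i,c_{i-1},c_{i+1},u,x,x'\}$ induces an $S_{1,1,3}$, and we have
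just found the other two graphs.  If $u\in X_i$, then
$x'$-$x$-$u$-$c_{i+1}$-$c_{i+2}$-$c_{i+3}$ is an induced $P_6$, the
set $\{c_{i+1},c_i,u,x,c_{i+2},c_{i+3}\}$ induces an $S_{1,2,2}$, and
$\{c_{i+1},c_i,c_{i+2},u,x,x'\}$ induces an $S_{1,1,3}$.  This
proves~(\ref{eq:Z}).

\medskip

If $F=S_{1,1,3}$, let $G^*=G\setminus(R_1\cup\cdots\cup R_5)$;
by~(\ref{eq:R}) this deletes at most ten vertices.  Otherwise let
$G^*=G$.  By~(\ref{eq:D}), each $c_i$ has a stable neighborhood in
$G^*$.  Suppose that $G^*$ contains a triangle $T$.  Then $T$ is
disjoint from $C$, and every vertex of $C$ with a neighbor in $T$ is a
pendant of $T$.  So the three sets $N_C(v)$, for $v\in T$, are
disjoint and pairwise complete.  They are not all non-empty, as $C$
has no triangle.  Hence $T$ meets $Z$, and by~(\ref{eq:Z}) its other
two vertices are $2$-neighbors of $C$.  Their four neighbors in $C$
form a $4$-cycle, a contradiction.  \qed

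\section{Conclusion}

Theorem~\ref{thm:transfer} confines the difficulty of coloring
bull-free graphs to the thin ones, whatever else is forbidden.  The
next connected cases are the paths and subdivided claws on seven
vertices, and we have not settled them.  We do not know, for instance,
whether thin $P_7$-free graphs can be colored in polynomial time.

Our reductions use the fact that colors are interchangeable, so they
do not apply to lists or to colors with revenues.  In particular they
do not resolve the conjecture of Hodur et al.~\cite{HPPR} that maximum
partial $k$-coloring is polynomial in $(S_{1,2,2},\mbox{bull})$-free
graphs.

\end{document}
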